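# Hamiltonian structure and Liouville integrability of the relativistic interacting elliptic tops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zotov constructed a Lax pair for a GL(NM) generalization of the elliptic spin Ruijsenaars–Schneider model. We give an explicit quadratic Poisson bracket, a classical $r$-matrix structure and a Hamiltonian for this system. Except for finitely many values of the coupling on the elliptic curve, we prove Liouville integrability and linearize the flows on Jacobians. The results hold for all $N$ and $M$, any number of simple poles, and residues of any ranks. We also lift the bracket to the individual spin vectors without breaking the spin-rotation symmetry.

## 1. Introduction

Zotov [Z] introduced a system of $M$ particles coupled to an $NM\times NM$ spin matrix $S$. For $N=1$ it is the elliptic spin Ruijsenaars–Schneider (RS) model of Krichever and Zabrodin [KZ]. For $\operatorname{rk}S=1$ it describes $M$ interacting relativistic GL(N) tops. The main result of [Z], Proposition 4.1, is a Lax representation.

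### Previous results

The Lax pair was extended to more general $R$-matrices in [SZ1] and to several poles in [TZ]. The latter paper notes that a Hamiltonian description, an $r$-matrix structure and a full proof of integrability are missing in general. It gives a Hamiltonian description for $N=1$ with residues of rank one. For $M=1$ the bracket is Sklyanin's [Sk].

For $N=1$, Krichever [K] constructed a symplectic form and action-angle variables from spectral data. Soloviev [So] computed this form in the original variables for two particles. Explicit brackets are known in the rational and trigonometric limits [AF, CF, AO].

The strongest explicit elliptic result is due to Arutyunov and Hardi [AH], with a second derivation in [HD]. They treat a deformation of the $N=1$ model in which the pole splits into dynamical rank-one poles, called inhomogeneities. This breaks the spin symmetry to a torus. They check independence of the integrals and the rank of the bracket for at most three particles and three spin states. They also find that the homogeneous limit of their bracket of collective spins violates the Jacobi identity, and conclude that the elliptic Poisson structure relies on the inhomogeneities.

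### What is new

1. **Theorem 1** makes the equations of [Z] Hamiltonian for all $N$ and $M$, with an explicit bracket and $r$-matrix. No inhomogeneities are needed. For $N=1$ this gives the one-line bracket (9) for the undeformed spin RS model with any number of particles.
2. **Theorem 2** proves Liouville integrability for all sizes, numbers of poles and ranks. This includes independence of the integrals and the rank of the bracket.
3. **Theorem 3** gives a bracket for the spin vectors, for all $N$. The inhomogeneities of [AH] are replaced by a matrix $\Delta$. The bracket is invariant under the full spin group and is regular at $\Delta=0$.

### Sources of the method

Brackets of the form (4)–(5) are those of dynamical Poisson groupoids [EV]. The $r$-matrix (3) is known [F, ES, LOSZ], as are related quantum algebras [TV, SZ2]. Hurtubise and Markman [HM] constructed integrable systems on moduli spaces of bundles with a meromorphic automorphism and related them to [EV]. Our contribution is to realize the equations of [Z] explicitly in this framework and to prove integrability on their actual phase spaces. The idea of treating pole positions as moment maps comes from [AH].

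Everything below is complex-analytic.

## 2. Statement of results

### Notation

Let $\Gamma=\mathbb Z+\tau\mathbb Z$, $\mathbb E=\mathbb C/\Gamma$ and $\mathbf e(u)=e^{2\pi\mathrm iu}$. With $\vartheta$ the odd theta function, put
$$E_1(z)=\frac{\vartheta'(z)}{\vartheta(z)}=\frac1z+O(z),\qquad \phi(z,u)=\frac{\vartheta'(0)\vartheta(z+u)}{\vartheta(z)\vartheta(u)}=\frac1z+E_1(u)+O(z).$$
Both are $1$-periodic in $z$. Also $E_1(z+\tau)=E_1(z)-2\pi\mathrm i$ and $\phi(z+\tau,u)=\mathbf e(-u)\phi(z,u)$.

Let $Q,\Lambda$ be the $N\times N$ clock and shift matrices, with $\Lambda Q=\mathbf e(1/N)Q\Lambda$. For $\alpha\in\{0,\dots,N-1\}^2$ put
$$T_\alpha=Q^{\alpha_1}\Lambda^{\alpha_2},\qquad \omega_\alpha=\frac{\alpha_1+\alpha_2\tau}N,\qquad \varphi_\alpha(z,u)=\mathbf e(\alpha_2z/N)\,\phi(z,u+\omega_\alpha).$$

Set $n=NM$. For $\beta=(i,j,\alpha)$ with $1\le i,j\le M$, define
$$t_\beta=E_{ij}\otimes T_\alpha,\qquad t^\beta=E_{ji}\otimes T_\alpha^{-1},\qquad h_i=E_{ii}\otimes1.$$
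Every $S\in\mathrm{Mat}_n$ equals $\sum S_\beta t_\beta$, where $S_\beta=\frac1N\operatorname{tr}(St^\beta)$. A primed sum omits the indices $(i,i,0)$. Let $\mathfrak h$ be the span of the $h_i$, and $\mathbb T$ the group of its invertible elements. We write $q_{ij}=q_i-q_j$.

Fix $z_1,\dots,z_m$, distinct modulo $\Gamma$. Let $\mathcal X$ be the manifold of tuples $(x,y,S^1,\dots,S^m)$, with $x,y\in\mathbb C^M$ and $S^a\in\mathrm{Mat}_n$, such that
$$x_i-y_j\notin\tfrac1N\Gamma\ \text{ for all }i,j,\qquad x_{ij},\,y_{ij}\notin\tfrac1N\Gamma\ \text{ for }i\ne j.$$
Define
$$L(z)=\sum_{a=1}^m\sum_\beta S^a_\beta\,\varphi_\alpha(z-z_a,x_i-y_j)\,t_\beta. \tag{1}$$

Fix $\eta\notin\frac1N\Gamma$. Let $\mathcal C\subset\mathcal X$ be the submanifold $x_i=q_i+\eta$, $y_i=q_i$. For $m=1$ and $z_1=0$, the restriction of (1) to $\mathcal C$ is Zotov's Lax matrix. His equations of motion, with the blocks assembled into one matrix, are
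$$\dot q_i=S_{ii0},\qquad \dot S=[S,J(S)],\qquad J(S)={\sum_\beta}'S_\beta\big(E_1(q_{ij}+\omega_\alpha+\eta)-E_1(q_{ij}+\omega_\alpha)\big)t_\beta. \tag{2}$$

Subscripts $1,2,3$ on matrices denote tensor factors, and $P$ is the flip of $\mathbb C^n\otimes\mathbb C^n$. Put
$$r(z,q)=E_1(z)\,\Omega+\frac1N{\sum_\beta}'\varphi_\alpha(z,q_{ij})\,t_\beta\otimes t^\beta,\qquad \Omega=\frac1N\sum_ih_i\otimes h_i. \tag{3}$$
Then $r(z,q)=P/z+r^0(q)+O(z)$, where
$$r^0(q)=\frac1N{\sum_\beta}'\Big(E_1(q_{ij}+\omega_\alpha)+\frac{2\pi\mathrm i\alpha_2}N\Big)t_\beta\otimes t^\beta .$$

### The Hamiltonian structure

**Theorem 1.**

(a) There is a unique holomorphic Poisson bracket on $\mathcal X$ for which all $x_i,y_j$ commute and
$$\{x_i,L(z)\}=\tfrac1Nh_iL(z),\qquad \{y_i,L(z)\}=\tfrac1NL(z)h_i, \tag{4}$$
$$\{L_1(z),L_2(w)\}=r(z-w,x)L_1(z)L_2(w)-L_1(z)L_2(w)\,r(z-w,y). \tag{5}$$

(b) Fixing the ranks of the $S^a$ defines a Poisson submanifold. The functions $\mu_i=x_i-y_i$ generate simultaneous conjugation of the $S^a$ by $\mathbb T$.

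(c) The flow $\dot f=\{f,H_a\}$ of
$$H_a=\sum_i\frac{\vartheta(\eta)}{\vartheta(x_i-y_i)}\operatorname{tr}(h_iS^a) \tag{6}$$
preserves $\mathcal C$. On $\mathcal C$ we have $H_a=\operatorname{tr}S^a$, $\dot q_i=S^a_{ii0}$ and $\dot L=[L,\mathcal M_a]$, where
$$\mathcal M_a(z)=-\big(E_1(z-z_a)+E_1(\eta)\big)\sum_iS^a_{ii0}h_i-{\sum_\beta}'S^a_\beta\,\varphi_\alpha(z-z_a,q_{ij})\,t_\beta. \tag{7}$$
For $m=1$ and $z_1=0$ this is exactly Zotov's Lax pair, and the flow is (2).

Taking residues in (5) gives the bracket in coordinates. Let $K^a$ be the constant Laurent coefficient of $L$ at $z_a$. Then
$$\begin{aligned}\{S^a_1,S^b_2\}&=r(z_a-z_b,x)S^a_1S^b_2-S^a_1S^b_2\,r(z_a-z_b,y)\qquad(a\ne b),\\ \{S^a_1,S^a_2\}&=r^0(x)S^a_1S^a_2-S^a_1S^a_2\,r^0(y)+(S^a_1K^a_2-K^a_1S^a_2)P.\end{aligned} \tag{8}$$
For the spin RS model ($N=m=1$), with the convention $E_1(0)=0$, this reads
$$\{S_{ij},S_{kl}\}=S_{il}S_{kj}\big(E_1(x_{ik})+E_1(y_{jl})+E_1(x_k-y_j)-E_1(x_i-y_l)\big), \tag{9}$$
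together with $\{x_k,S_{ij}\}=\delta_{ki}S_{ij}$ and $\{y_k,S_{ij}\}=\delta_{kj}S_{ij}$.

### Integrability

Fix ranks $1\le\ell_a\le n$ and put
$$\ell=\sum_a\ell_a,\qquad g=1+\sum_a\Big(n\ell_a-\frac{\ell_a(\ell_a+1)}2\Big).$$
Consider the locus $\operatorname{rk}S^a=\ell_a$ in $\mathcal X$. Restrict to its dense open subset where the $N\times N$ blocks $(1,j)$ of $S^1$ are nonzero. There $\mathbb T/\mathbb C^*$ acts freely and properly. By Theorem 1(b), the quotient is a Poisson manifold on which the $\mu_i$ are Casimirs.

The **reduced phase space** $\mathcal P$ is the level $\mu_i=\eta$ in this quotient. It is a connected Poisson manifold, consisting of tuples $(q,S^1,\dots,S^m)$ modulo $\mathbb T$, and
$$\dim\mathcal P=1+\sum_a\ell_a(2n-\ell_a)=2g+\ell-1.$$

Write $\det(\lambda-L(z))=\lambda^n+\sum_kc_k(z)\lambda^{n-k}$. Let $\mathcal L$ be the line bundle on $\mathbb E$ with multipliers $1$ and $\mathbf e(-\eta)$. A $k\times k$ minor of $L$ has a pole of order at most $\min(k,\ell_a)$ at $z_a$. We therefore have a map
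$$c=(c_1,\dots,c_n):\mathcal P\to\mathcal B=\bigoplus_{k=1}^n\mathcal B_k,\qquad \mathcal B_k=H^0\Big(\mathbb E,\mathcal L^k\big(\textstyle\sum_a\min(k,\ell_a)z_a\big)\Big).$$
By Riemann–Roch, $\dim\mathcal B=g+\ell-1$ and $\dim\mathcal B_n=\ell$.

**Theorem 2.** The components of $c$ Poisson commute, and the ratios of the $\ell$ components of $c_n$ are Casimirs. Suppose also that $k\eta\notin\Gamma$ for $1\le k<n$. Then on a dense open subset of $\mathcal P$:

(a) the $g+\ell-1$ components of $c$ are independent;

(b) the bracket has rank $2g$, and the fibres of $c$ are Lagrangian in the symplectic leaves;

(c) each fibre maps locally biholomorphically to the Jacobian of a smooth curve of genus $g$, and this map linearizes the flows of all components of $c$.

Each $H_a$ is a residue of $-c_1$, so the flows of Theorem 1 are Liouville integrable. For example, the $M$ interacting tops ($m=\ell=1$) have a generically symplectic phase space of dimension $2NM$ and $NM$ independent commuting integrals.

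### Spin vectors

For $\ell\ge1$, let $\mathcal Y$ consist of tuples $(x,y,A,B,\Delta)$. Here $x,y$ are as in $\mathcal X$, and $A,B,\Delta$ are matrices of sizes $n\times\ell$, $\ell\times n$, $\ell\times\ell$. We require that no two eigenvalues of $\Delta$ differ by a nonzero element of $\Gamma$. Define $L$ by its components:
$$L(z)_\beta=\big(A\,\varphi_\alpha(z-\Delta,x_i-y_j)\,B\big)_\beta .$$
Then $\tilde L(z)=L(z)-A(z-\Delta)^{-1}B$ is holomorphic near the spectrum of $\Delta$. Put $\tilde r(z,q)=r(z,q)-P/z$.

Let $\hat\Delta_k$ be the operator that multiplies the $k$-th tensor factor by $\Delta$, on the right for $A$ and on the left for $B$. These operators commute with each other and with all matrices acting on the $\mathbb C^n$ factors.

**Theorem 3.** The following formulas, with all other brackets of coordinates zero, define a holomorphic $GL_\ell$-invariant Poisson bracket on $\mathcal Y$:
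$$\begin{gathered}\{A_1,A_2\}=\tilde r(\hat\Delta_1-\hat\Delta_2,x)A_1A_2,\qquad \{B_1,B_2\}=-B_1B_2\,\tilde r(\hat\Delta_1-\hat\Delta_2,y),\\ \{A_{pa},B_{bs}\}=-\big(\tilde L_{ps}(\Delta)\big)_{ba},\qquad \{x_i,A\}=\tfrac1Nh_iA,\qquad \{y_i,B\}=\tfrac1NBh_i,\\ \{\operatorname{tr}X\Delta,\,(A,B,\Delta)\}=(AX,\,-XB,\,[\Delta,X])\qquad(X\in\mathfrak{gl}_\ell).\end{gathered} \tag{10}$$
The matrix $L$ satisfies (4)–(5). The constraints $\Delta=0$, $\mu_i=\eta$ are first class. On them, the Hamiltonian (6) with $S=AB$ generates
$$\dot q_i=S_{ii0},\qquad \dot A=-J(S)A,\qquad \dot B=BJ(S). \tag{11}$$

For $N=1$, (11) is the Krichever–Zabrodin spin system with potential $E_1(q)-E_1(q+\eta)$. Theorem 3 presents it as a constrained Hamiltonian system. We do not claim a bracket on the constraint surface before dividing by the gauge group.

## 3. Two lemmas

Write $Q$ also for $1\otimes Q$, and put $\gamma_x=\operatorname{diag}(\mathbf e(-x_i))\otimes\Lambda^{-1}$. A meromorphic matrix function $F$ has **type $(x,y)$** if
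$$F(z+1)=Q^{-1}F(z)Q,\qquad F(z+\tau)=\gamma_xF(z)\gamma_y^{-1}.$$
Equivalently, each $F_\beta$ has the same multipliers as $\varphi_\alpha(z,x_i-y_j)$. Thus $L$ has type $(x,y)$.

**Lemma 1.** Let $F$ be holomorphic of type $(x,y)$. Its block $(i,j)$ vanishes unless $x_i-y_j\in\frac1N\Gamma$. If $x=y$ and $x_{ij}\notin\frac1N\Gamma$ for $i\ne j$, then $F$ is a constant element of $\mathfrak h$.

*Proof.* The component $F_\beta$ is a section of a line bundle of degree zero, which is trivial exactly when $x_i-y_j+\omega_\alpha\in\Gamma$. In the second case only the $F_{ii0}$ survive, and they are entire elliptic functions. ∎

The derivative $F=\dot L$ along a tangent vector satisfies
$$F(z+1)=Q^{-1}F(z)Q,\qquad F(z+\tau)=\gamma_x\Big(F(z)-2\pi\mathrm i\sum_i\big(\dot x_ih_iL(z)-\dot y_iL(z)h_i\big)\Big)\gamma_y^{-1}. \tag{12}$$
By Lemma 1, a solution of (12) with given $\dot x,\dot y$ is determined by its principal parts. Hence **every solution of (12) whose only poles are simple poles at $z_a+\Gamma$ is the derivative of $L$ along a tangent vector to $\mathcal X$**. That vector is $(\dot x,\dot y,\dot S^a=\operatorname{Res}_{z_a}F)$.

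Directly from (3), we have
$$\begin{gathered}r_{21}(-z,q)=-r_{12}(z,q),\qquad [h\otimes1+1\otimes h,\,r]=0\quad(h\in\mathfrak h),\\ r(z+1,q)=Q_1^{-1}r(z,q)Q_1,\qquad r(z+\tau,q)=(\gamma_q)_1\,r(z,q)\,(\gamma_q)_1^{-1}-2\pi\mathrm i\,\Omega.\end{gathered} \tag{13}$$
Put $r_{jk}=r_{jk}(\zeta_j-\zeta_k,q)$ and $\mathcal D_k=\frac1N\sum_i(h_i)_k\,\partial/\partial q_i$. Define
$$\begin{aligned}Y(q)&=\sum_{\rm cyc}\big(\mathcal D_1r_{23}-r_{23}(r_{12}+r_{13})\big)\\&=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]+\mathcal D_1r_{23}-\mathcal D_2r_{13}+\mathcal D_3r_{12}.\end{aligned}$$
The next lemma is the known dynamical Yang–Baxter equation. We prove it in our normalization.

**Lemma 2.** $Y(q)=0$.

*Proof.* Regard $Y$ as a function of $\zeta_1$. Its poles at $\zeta_2$ and $\zeta_3$ are at most simple. The residues there are $[P_{12},r_{13}+r_{23}]$ and $[P_{13},r_{21}+r_{23}]$, and both vanish.

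Under $\zeta_1\mapsto\zeta_1+1$, $Y$ is conjugated by $Q_1^{-1}$. Under $\zeta_1\mapsto\zeta_1+\tau$, it is conjugated by $(\gamma_q)_1$ after adding $-2\pi\mathrm i$ times
$$[\Omega_{12},r_{13}]+[r_{12},\Omega_{13}]+[\Omega_{12}+\Omega_{13},r_{23}]-[\Omega_{12},r_{13}]+[\Omega_{13},r_{12}].$$
The last two terms come from differentiating $\gamma_q$. The whole expression is zero by (13).

So $Y$ is holomorphic of type $(q,q)$ in the first factor. Lemma 1 and cyclic symmetry give $Y\in\mathfrak h^{\otimes3}$.

Now project each factor onto $\mathfrak h$ along the remaining $t_\beta$. The term $[r_{12},r_{13}]$ projects to a multiple of $[\Omega_{12},\Omega_{13}]=0$, and similarly for the other commutators. The derivative terms project to zero because $E_1(z)\Omega$ does not depend on $q$. Hence $Y=0$. ∎

## 4. Proof of Theorem 1

**Existence of the bivector.** Let $R(z,w)$ be the right side of (5). Its residue at $z=w$ is $[P,L(w)\otimes L(w)]=0$. By (13), $R(z+1,w)=Q_1^{-1}RQ_1$ and
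$$R(z+\tau,w)=(\gamma_x)_1\big(R-2\pi\mathrm i(\Omega L_1L_2-L_1L_2\Omega)\big)(\gamma_y)_1^{-1}.$$
Hence its only poles in $z$ are simple poles at $z_a+\Gamma$.

Fix $w$ and a matrix entry in the second factor. Then $R(\cdot,w)$ solves (12), with $\dot x_i$ and $\dot y_i$ the corresponding entries of $\frac1Nh_iL(w)$ and $\frac1NL(w)h_i$. So the prescribed brackets of $x$, $y$, $L(z)$ with an entry of $L(w)$ are their derivatives along one tangent vector. The same holds for brackets with $x_i$ and $y_i$, with tangent vectors $\dot L=-h_iL/N$ and $\dot L=-Lh_i/N$.

The differentials of $x_i$, $y_i$ and the entries of all $L(z)$ span each cotangent space. We have shown that the prescribed brackets respect every linear relation among these differentials in the first argument. They are skew by (13), so the same holds in the second argument. They therefore define a unique bivector, which is holomorphic by (4) and (8).

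**Jacobi identity.** The Hamiltonian vector fields of $x_i$ and $y_i$ generate left and right multiplication by $\mathbb T$. These actions preserve (4)–(5), by (13). So the Jacobiator vanishes whenever one argument is $x_i$ or $y_i$.

Let $W=L_1(\zeta_1)L_2(\zeta_2)L_3(\zeta_3)$. Write $r_{jk}$ for the $r$-matrix at $x$ and $s_{jk}$ for the one at $y$. The Leibniz rule gives
$$\begin{aligned}\{L_1,\{L_2,L_3\}\}={}&\big(r_{23}(r_{12}+r_{13})-\mathcal D_1r_{23}\big)W+W\big((s_{12}+s_{13})s_{23}+\mathcal D_1s_{23}\big)\\&-r_{23}W(s_{12}+s_{13})-(r_{12}+r_{13})Ws_{23}.\end{aligned} \tag{14}$$
In the cyclic sum the second line cancels, because $r_{jk}=-r_{kj}$ and $s_{jk}=-s_{kj}$. The first line sums to $-Y(x)W+WY(y)$, which is zero by Lemma 2. This proves (a).

**Ranks and moment map.** The residue of (5) at $z=z_a$ is
$$\{S^a_1,L_2(w)\}=r(z_a-w,x)S^a_1L_2(w)-S^a_1L_2(w)\,r(z_a-w,y). \tag{15}$$
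Together with (4), this shows that every Hamiltonian vector field has $\dot S^a=XS^a-S^aX'$ for some matrices $X,X'$. It is therefore tangent to the loci of fixed rank. Also $\{L,\mu_i\}=\frac1N[L,h_i]$. This proves (b).

**The flows.** A $\mathbb T$-invariant function commutes with the $\mu_i$, so its flow preserves $\mathcal C$. On $\mathcal C$ we have $r(z,x)=r(z,y)=r(z,q)$. Hence, by (4)–(5), the function $H_{k,w}=\frac1k\operatorname{tr}L(w)^k$ generates
$$\dot q_i=\tfrac1N\operatorname{tr}\big(h_iL(w)^k\big),\qquad \dot L=[L,\mathcal M_{k,w}],\qquad \mathcal M_{k,w}(z)=-\operatorname{tr}_2\big(r(z-w,q)L_2(w)^k\big). \tag{16}$$
At points of $\mathcal C$,
$$dH_a=\operatorname{Res}_{w=z_a}dH_{1,w}-E_1(\eta)\sum_i\operatorname{tr}(h_iS^a)\,d\mu_i .$$
So $H_a$ generates $\dot q_i=S^a_{ii0}$ and a Lax equation with the matrix
$$-\operatorname{tr}_2\big(r(z-z_a,q)S^a_2\big)-E_1(\eta)\sum_iS^a_{ii0}h_i.$$
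This is (7).

For $m=1$ and $z_1=0$, expand $L=S/z+K+O(z)$ and $\mathcal M_1=-S/z+\mathcal M^0+O(z)$. The expansion of $\varphi_\alpha$ gives
$$K+\mathcal M^0=K-\operatorname{tr}_2(r^0S_2)-E_1(\eta)\sum_iS_{ii0}h_i=J(S). \tag{17}$$
The residue of the Lax equation is $\dot S=[S,K+\mathcal M^0]$, which is (2). ∎

**Remark.** Theorem 1 is consistent with the failure of the Jacobi identity found in [AH, Appendix B]. After $\eta\mapsto-\eta$, their homogeneous bracket $\{f_{ij},f_{kl}\}$ equals (9) restricted to $\mathcal C$, plus terms of the forms $f_{ij}(u^{kl}_i-u^{kl}_j)$ and $f_{kl}(v^{ij}_k-v^{ij}_l)$. These terms drop out on $\mathbb T$-invariant functions. By Theorem 1, the Jacobi identity does hold on those functions.

## 5. Proof of Theorem 2

Besides standard facts about curves, we use the following theorem.

> **Theorem [AIK].** Let $\Sigma$ be an integral projective curve of arithmetic genus $g$ on a smooth surface. Its compactified Jacobian, the moduli space of rank-one torsion-free sheaves of a fixed Euler characteristic, is irreducible of dimension $g$.

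Step 3 adapts the spectral correspondence of [BNR]. Step 5 is the classical eigenvector argument; compare [G].

### Step 1. Involution and Casimirs

The flows (16) preserve the characteristic polynomial. Hence the $H_{k,w}$ commute on $\mathcal P$. By Newton's identities, so do the components of $c$.

Since $\operatorname{tr}_1r(z,q)=E_1(z)\cdot1$, equation (5) gives $\{\det L(z),L(w)\}=0$. By (4),
$$\{x_i,\det L(z)\}=\{y_i,\det L(z)\}=\det L(z).$$
So the ratios $\det L(z)/\det L(z')$ are Casimirs. This proves the first assertion.

### Step 2. The generic spectral curve is integral

Let $D=\sum z_a$. A point of $\mathcal B$ is a monic polynomial $\chi(z,\lambda)$. It defines a projective curve $\Sigma_0$ in the total space of $\mathcal L(D)$. Near $z_a$ use the coordinates $u=z-z_a$ and $\kappa=u\lambda$. The equation of $\Sigma_0$ is then $u^n\chi=0$, and
$$u^n\chi\big|_{u=0}=\kappa^{n-\ell_a}f_a(\kappa),\qquad \deg f_a=\ell_a.$$
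If $\chi$ comes from $L$, this is the characteristic polynomial of $S^a$.

Call $\chi$ **good** if it is irreducible and each $f_a$ has distinct nonzero roots. Both conditions are Zariski open. For irreducibility, this holds because multiplication of monic polynomials is a proper map.

We claim that a generic point of $\mathcal P$ has good $\chi$. The condition on the $f_a$ clearly holds generically. Since $\mathcal P$ is connected, it suffices to find one irreducible example in the closure of the rank locus in $\mathcal C$. We construct one with $\operatorname{rk}S^1\le1$ and all other $S^a=0$.

*An example with nonzero determinant.* Let $F_{x,y}$ be the function of type $(x,y)$ with a single simple pole at $0$, whose residue is the all-ones matrix. By (1), $\varepsilon F_{y+\varepsilon,y}(z)\to1$ as $\varepsilon\to0$, where $\varepsilon$ is added to every coordinate. So $\det F_{x,y}\not\equiv0$ for generic $(x,y)$.

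Choose $(q,y)$ generically, and put
$$F=F_{q,y},\qquad \hat F=F_{q+\eta,y},\qquad \xi=N\sum_i(q_i-y_i)\notin\Gamma.$$
The function $\det F$ has multipliers $1,\mathbf e(-\xi)$ and at most a simple pole. It is therefore a nonzero multiple of $\phi(z,\xi)$.

Choose a constant invertible matrix $U_0$ whose last $n-1$ columns lie in the kernel of the residue. Let $U=U_0\operatorname{diag}(z,1,\dots,1)$. Then $FU$ and $\hat FU$ are holomorphic at $0$, and $FU$ is invertible there. Hence $\hat FF^{-1}$ is regular at $0$.

Its only possible pole is at the simple zero $-\xi$ of $\det F$. That pole is simple, and the residue has rank at most one, because the adjugate of a singular matrix does. Also $\hat FF^{-1}$ has type $(q+\eta,q)$. Translating $z$ and applying Lemma 1, we obtain a matrix $L$ of the required form with $\det L\not\equiv0$.

*Irreducibility.* The coefficients of its characteristic polynomial have at most a simple pole at $z_1$ and no other poles. Suppose the polynomial is a product of two monic factors of positive degree. By Gauss's lemma, at each point the maximal pole order of the coefficients is additive under products. So one factor, of degree $k$ with $1\le k<n$, has holomorphic coefficients.

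Its constant term is a holomorphic section of $\mathcal L^k$, and it is nonzero because $\det L\not\equiv0$. This contradicts $k\eta\notin\Gamma$ and proves the claim.

### Step 3. Independence

Let $\chi$ be good. The direct image of $\mathcal O_{\Sigma_0}$ on $\mathbb E$ is $\bigoplus_{k=0}^{n-1}\mathcal L(D)^{-k}$. So $\Sigma_0$ has arithmetic genus $1+m\binom n2$.

The pole bounds defining $\mathcal B$, together with $f_a(0)\ne0$, show that $\Sigma_0$ has multiplicity exactly $n-\ell_a$ at the point $u=\kappa=0$ over $z_a$. Blow up these $m$ points. The strict transform $\Sigma$ is an integral curve on a smooth surface, of arithmetic genus
$$1+\sum_a\left[\binom n2-\binom{n-\ell_a}2\right]=g .$$

Let $V_q$ be the rank-$n$ bundle on $\mathbb E$ whose sections satisfy
$$\psi(z+1)=Q^{-1}\psi(z),\qquad \psi(z+\tau)=\mathbf e(-z/N)\,\gamma_q\,\psi(z). \tag{18}$$
These rules are compatible because $\Lambda Q=\mathbf e(1/N)Q\Lambda$. A point of $c^{-1}(\chi)$ gives a map $L:V_q\to V_q\otimes\mathcal L(D)$.

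The residue $S^a$ has rank $\ell_a$ and $\ell_a$ distinct nonzero eigenvalues. So it vanishes on its generalized null space. Using spectral projectors, we find that near $z_a$ the matrix $uL$ is holomorphically conjugate to
$$\operatorname{diag}\big(\kappa_1(u),\dots,\kappa_{\ell_a}(u)\big)\oplus uL''(u), \tag{19}$$
with $L''$ holomorphic. Over this neighbourhood, $\Sigma$ is the disjoint union of the graphs $\kappa=\kappa_j(u)$ and the curve $\det(\lambda-L''(u))=0$ in the blow-up chart $(u,\lambda)$.

Let $\lambda$ act on $V_q$ by $L$. By Cayley–Hamilton and (19), this makes $V_q$ the direct image of a rank-one torsion-free sheaf $\mathcal F$ on $\Sigma$. The construction works in families. It gives a holomorphic map from $c^{-1}(\chi)$ to the compactified Jacobian of $\Sigma$.

This map has countable fibres. Indeed, $\mathcal F$ determines $(V_q,L)$ up to isomorphism. An isomorphism $V_q\to V_{q'}$ is an invertible holomorphic function of type $(q',q)$. By Lemma 1, its existence forces each $q'_i$ to be congruent to some $q_j$ modulo $\frac1N\Gamma$. For each such $q'$, the isomorphism is unique up to $\mathbb T$, again by Lemma 1.

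By [AIK], $\dim c^{-1}(\chi)\le g$ for every good $\chi$. By Step 2, the generic rank of $c$ is therefore at least
$$\dim\mathcal P-g=g+\ell-1=\dim\mathcal B.$$
This proves (a).

### Step 4. The generic curve $\Sigma$ is smooth

Smoothness is an open condition on good $\chi$. To see that it is dense, choose $\sigma\in\mathcal B_n$ with only simple zeros, as a section of $\mathcal L^n(\sum\ell_az_a)$. Such a section exists for any line bundle of positive degree on $\mathbb E$. Consider the pencil $\chi+t\sigma$, whose generic member is good.

The branches through the simple roots of $f_a$ are smooth. All other points lie in a chart $(z,\lambda)$. There the equation is $\chi+t\sigma=0$, multiplied by $u^{\ell_a}$ near $z_a$.

Away from the zeros of $\sigma$, the generic member is smooth by Bertini's theorem. Over a zero of $\sigma$, the curve has finitely many points in this chart, and they do not depend on $t$. At each of them the $z$-derivative of the equation is a nonconstant affine function of $t$. So these points are also smooth for generic $t$.

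By (a), there is thus a dense open subset of $\mathcal P$ on which $c$ is a submersion and $\Sigma$ is smooth. We work on this subset.

### Step 5. Linearization

Since $\Sigma$ is smooth, the eigenspace of $L$ at each of its points is one-dimensional. Otherwise the determinant defining $\Sigma$ would vanish to second order. Over $z_a$ we interpret this using the blocks of (19). The eigenspaces form a line bundle on $\Sigma$, which gives a holomorphic map
$$\mathcal E:c^{-1}(\chi)\to\operatorname{Pic}(\Sigma).$$

Choose $w$ such that $L(w)$ has distinct nonzero eigenvalues $\lambda_1,\dots,\lambda_n$. This excludes finitely many points of $\mathbb E$. Let $p_j=(w,\lambda_j)\in\Sigma$.

Along the flow (16), formula (13) gives
$$\mathcal M_{k,w}(z+\tau)=\gamma_q\mathcal M_{k,w}(z)\gamma_q^{-1}+2\pi\mathrm i\sum_i\dot q_ih_i .$$
It follows that $\nabla=\partial_t+\mathcal M_{k,w}$ respects the rules (18). By the Lax equation, $\nabla$ commutes with $L$. So a local nonvanishing eigenvector $\psi$ satisfies $\nabla\psi=\nu\psi$ for a scalar function $\nu$.

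The only pole of $\mathcal M_{k,w}$ is at $w$, with residue $-L(w)^k$. Thus $\nu$ is holomorphic except at the $p_j$, where its principal part is $-\lambda_j^k/(z-w)$.

If two local eigenvectors are related by $\psi'=f\psi$, then $\partial_t\log f=\nu'-\nu$. So the velocity of $\mathcal E$ is the class of these principal parts in $H^1(\Sigma,\mathcal O)$. Under Serre duality it is, up to a fixed nonzero constant, the functional
$$\omega\longmapsto\sum_{j=1}^n\lambda_j^k\,\frac{\omega}{dz}(p_j) \tag{20}$$
on holomorphic differentials. This depends only on $\chi$, $k$ and $w$, so the flow is linear.

Suppose $\omega$ is killed by (20) for $k=1,\dots,n$ and all allowed $w$. By the Vandermonde determinant, $\omega$ vanishes at every point over every such $w$. Hence $\omega=0$. The velocities therefore span $H^1(\Sigma,\mathcal O)$, which has dimension $g$.

The fibre of $c$ also has dimension $g$. So $\mathcal E$ is a local biholomorphism, and the Hamiltonian vector fields of the $H_{k,w}$ span the tangent space of the fibre. The vector field of any component of $c$ is a combination of these, with coefficients depending only on $\chi$. This proves (c).

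### Step 6. The rank

By Step 5, commuting Hamiltonians span a $g$-dimensional isotropic subspace of the tangent space of the symplectic leaf. So the leaf has dimension at least $2g$.

By Step 1 and (a), there are $\ell-1$ independent Casimirs. So the leaf has dimension at most $\dim\mathcal P-(\ell-1)=2g$. This proves (b). ∎

## 6. Proof of Theorem 3

The formulas (10) define a holomorphic bivector. It is invariant under the action
$$(A,B,\Delta)\mapsto(AU,\,U^{-1}B,\,U^{-1}\Delta U),\qquad U\in GL_\ell,$$
and under $A\mapsto tA$, $B\mapsto Bt'$ with $t,t'\in\mathbb T$. The Hamiltonian vector fields of $\Delta$, $x$ and $y$ generate these actions.

Hence the Jacobiator vanishes whenever one argument is a component of $\Delta$, $x$ or $y$. It also follows that (4) holds and that $\{\Delta,L\}=0$.

By invariance and continuity, it suffices to check the remaining bracket identities at points where $\Delta=\operatorname{diag}(z_1,\dots,z_\ell)$ has distinct eigenvalues and the columns $u_a$ of $A$ are nonzero. Let $v_a$ be the rows of $B$.

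### Step 1. Brackets with $L$

We claim that
$$\{A_1,L_2(w)\}=r(\hat\Delta_1-w,x)A_1L_2(w),\qquad \{B_1,L_2(w)\}=-B_1L_2(w)\,r(\hat\Delta_1-w,y). \tag{21}$$

Near the chosen point, $L$ has simple poles at the eigenvalues $z_a$ of $\Delta$. Let $S^a$ be the residues. First-order perturbation theory gives, at that point,
$$dz_a=d\Delta_{aa},\qquad dS^a=d(u_av_a)+\sum_{b\ne a}\frac{u_av_b\,d\Delta_{ab}+u_bv_a\,d\Delta_{ba}}{z_a-z_b}.$$
The constant Laurent coefficient of $L$ at $z_c$ is $K^c=\tilde L(z_c)+\sum_{b\ne c}S^b/(z_c-z_b)$.

From (10) we have $\{u_c,\Delta_{ab}\}=-\delta_{ac}u_b$ and $\{v_c,\Delta_{ab}\}=\delta_{bc}v_a$. Substituting, we obtain for $a\ne c$
$$\begin{aligned}\{(u_c)_1,S^a_2\}&=r(z_c-z_a,x)(u_c\otimes S^a),\\ \{(v_c)_1,S^a_2\}&=-(v_c\otimes S^a)\,r(z_c-z_a,y),\\ \{(u_c)_1,S^c_2\}&=r^0(x)(u_c\otimes S^c)-P(u_c\otimes K^c),\\ \{(v_c)_1,S^c_2\}&=-(v_c\otimes S^c)\,r^0(y)+(v_c\otimes K^c)P.\end{aligned}$$
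In the first two lines, the $d\Delta$ terms restore the pole removed from $\tilde r$. In the last two, they complete $\tilde L(z_c)$ to $K^c$. These four expressions are the residues in $w$ of the right sides of (21).

The left sides of (21) also have double poles at $z_c$, with coefficients $-u_c\otimes S^c$ and $v_c\otimes S^c$. These come from $\{u_c,z_c\}=-u_c$ and $\{v_c,z_c\}=v_c$. They match the right sides because $S^c=u_cv_c$, so that
$$P(u_c\otimes S^c)=u_c\otimes S^c,\qquad (v_c\otimes S^c)P=v_c\otimes S^c.$$

By (13), both sides of each identity in (21) satisfy (12) in $w$. For the first, $\dot x_i=-h_iu_c/N$ and $\dot y=0$. For the second, $\dot x=0$ and $\dot y_i=-v_ch_i/N$. Since the principal parts agree, (21) follows.

Now (21) and $\{\Delta,L\}=0$ give (15). So the two sides of (5) have the same principal parts in $z$. They also satisfy the same equation (12). This proves (5).

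### Step 2. Jacobi identity

At the chosen point, the differentials of $x$, $y$, $\Delta$, $A$ and all $L(w)$ span the cotangent space. Indeed, a tangent vector killed by all of them has $u_a\dot v_a=0$, so $\dot B=0$.

It remains to treat triples $Z_1,Z_2,Z_3$ in which each $Z_k$ is $A$ or $L(w_k)$. The case of three $L$'s is (14), so assume at least one is $A$.

Put $\zeta_k=\hat\Delta_k$ if $Z_k=A$, and $\zeta_k=w_k$ otherwise. Let $r_{jk}=r_{jk}(\zeta_j-\zeta_k,x)$, and define:

- $\rho_{jk}=P_{jk}/(\zeta_j-\zeta_k)$ if $Z_j$ and $Z_k$ are both $A$, and $\rho_{jk}=0$ otherwise;
- $s_{jk}=r_{jk}(\zeta_j-\zeta_k,y)$ if both are $L$, and $s_{jk}=0$ otherwise;
- $\bar r_{jk}=r_{jk}-\rho_{jk}$.

Then $\{Z_j,Z_k\}=\bar r_{jk}Z_jZ_k-Z_jZ_ks_{jk}$. We manipulate coefficients as meromorphic functions of commuting variables $\zeta_k$, and substitute operators only into their regular sums.

For a matrix function $f$ that does not act on the first factor, differentiating $\Delta$ gives the rule
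$$\{A_1,f(\hat\Delta_2)A_2\}=f(\hat\Delta_2)\{A_1,A_2\}-\frac{f(\hat\Delta_1)-f(\hat\Delta_2)}{\hat\Delta_1-\hat\Delta_2}\,P_{12}A_1A_2 .$$
This follows from $\{u_c,\Delta_{ba}\}=-\delta_{bc}u_a$ and the divided-difference formula for the derivative of a function of a matrix.

So $\{Z_1,\{Z_2,Z_3\}\}$ has the same structure as (14), with $W=Z_1Z_2Z_3$. The coefficient acting only on the left of $W$ is now
$$\bar r_{23}(\bar r_{12}+\bar r_{13})-\mathcal D_1r_{23}+(\bar r_{23}\rho_{12}-\rho_{12}\bar r_{13})+(\bar r_{23}\rho_{13}-\rho_{13}\bar r_{21}).$$
In the cyclic sum, $-\rho_{12}\bar r_{13}-\rho_{13}\bar r_{21}$ may be replaced by $\rho_{23}(\bar r_{12}+\bar r_{13})$. The cyclic sum is therefore
$$-Y(x)-\sum_{\rm cyc}\rho_{23}(\rho_{12}+\rho_{13}).$$
The first term vanishes by Lemma 2. The second is trivially zero unless all three $Z_k$ are $A$. In that case it vanishes by the classical Yang–Baxter equation for $P/z$.

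The terms with coefficients on both sides of $W$ cancel by skew-symmetry, as in (14). Terms with coefficients only on the right require all three $Z_k$ to be $L$, since $\{A,y\}=0$. This proves the Jacobi identity.

### Step 3. The flow

The functions $\Delta$ and $\mu_i-\eta$ form a moment map for $GL_\ell\times\mathbb T$. So the constraints are first class, and the invariant Hamiltonian (6) preserves them.

The function $\operatorname{tr}AB$ is the sum of the residues of $\operatorname{tr}L(w)$ over the spectrum of $\Delta$. On the constraints, (21) therefore gives
$$\{A,\operatorname{tr}AB\}=-\big(K-\operatorname{tr}_2(r^0S_2)\big)A,\qquad \{B,\operatorname{tr}AB\}=B\big(K-\operatorname{tr}_2(r^0S_2)\big).$$
The theta factors in (6) add $E_1(\eta)\sum_iS_{ii0}h_iA$ to $\dot A$ and $-E_1(\eta)B\sum_iS_{ii0}h_i$ to $\dot B$. By (17), the result is $\dot A=-J(S)A$ and $\dot B=BJ(S)$. Finally, (10) gives $\dot q_i=S_{ii0}$. This is (11). ∎
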